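# The Capacity Regions of Dense Wireless Networks to Within a Constant Factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $n$ nodes at arbitrary positions in the unit square that communicate over Gaussian phase-fading channels with path-loss exponent $\alpha$. Niesen approximated the unicast and multicast capacity regions of such a network within a factor $O(\log n)$, provided that the distances between nodes are at least inverse polynomial in $n$. We approximate both regions within a constant factor, with no assumption on the distances. The constant is absolute for $n\ge 2^\alpha$ and depends only on $\alpha$ otherwise. The approximations are explicit cut-set regions, and $4n-4$ inequalities suffice to describe them within this factor. The achievable scheme routes over a shifted quadtree and uses interference alignment and superposition coding to operate all of its short-range levels at once.

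## I. Introduction

Nodes in a dense wireless network may form clusters on many scales, and the traffic inside a cluster can be far heavier than the traffic that is able to leave it. In this paper we show that, whatever the clusters and the traffic look like, a simple cut-set bound describes the achievable rates up to a constant factor.

### A. Related Work

Gupta and Kumar [2] began the study of capacity scaling, and Özgür, Lévêque, and Tse [3] showed that hierarchical cooperation achieves a per-node rate of $n^{-\varepsilon}$ in dense networks. Both papers consider random placements and random source-destination pairs. Niesen, Gupta, and Shah treated arbitrary well-separated placements in [4]. In [5] they approximated the balanced capacity regions of random extended networks, within a factor $n^{o(1)}$, by routing over a tree.

The closest work is that of Niesen [1], which allows both the placement and the traffic to be arbitrary. Let $\Lambda_0$ be the set of unicast traffic matrices under which each node sends and receives at total rate at most one, and let $r_{\min}n^{-1/2}$ be the smallest distance between nodes. Theorem 1 of [1] states that, for $n\ge9$, the unicast capacity region satisfies
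$$2^{-\alpha/2}\Lambda_0\subset\Lambda^{\mathsf{UC}}\subset\log\big(n^{2+\alpha/2}r_{\min}^{-\alpha}\big)\Lambda_0. \tag{1}$$
A similar result holds for multicast. The gap in (1) is at least of order $\log n$, and for fixed $n$ it is unbounded over placements. For general bidirected fading networks with $k$ unicast sessions, Kannan and Viswanath [6] approach the cut-set bound within a factor $O(\log k)$, together with a power loss that depends on the maximum degree.

Our scheme draws on several earlier ideas.

- Pairing time slots to shape the channel is the ergodic form, due to Nazer et al. [7], of interference alignment [8].
- Matching singular vectors across amplify-and-forward hops is due to Jeon, Chung, and Jafar [9]; see also [10]. The array gain of distributed relays appears in [11].
- Our power layering follows the signal-level picture of [12].
- Representing a tree vertex by data spread over many nodes goes back to [1], [5], [13], [14]. Randomly shifted quadtrees are used in [15].

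### B. Summary of Results

We define explicit regions $\hat\Lambda^{\mathsf{UC}}$ and $\hat\Lambda^{\mathsf{MC}}$, which depend on the placement, and prove that
$$K^{-1}\hat\Lambda^{\mathsf{UC}}\subset\Lambda^{\mathsf{UC}}\subset\hat\Lambda^{\mathsf{UC}},\qquad K^{-1}\hat\Lambda^{\mathsf{MC}}\subset\Lambda^{\mathsf{MC}}\subset\hat\Lambda^{\mathsf{MC}}.$$

This improves (1) in three ways. The gap no longer grows with $n$. It does not depend on the separation of the nodes. For $n\ge2^\alpha$ it does not depend on $\alpha$ either. To remove the dependence on separation one has to change the approximating region, since no multiple of $\Lambda_0$ can work (Example 2).

The result extends to Rayleigh fading. It also extends to squares of any area $a\geq 1$ with $(2a)^{\alpha/2}\le n^{1-\varepsilon}$, where the worst-case gap of our approximation is of order exactly $1/\varepsilon$. We do not determine the best value of $K$, and the value given by our proof is large.

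### C. Organization

Section II fixes the model, and Section III states the results. Section IV presents the building blocks of the scheme, which are analyzed in Section V. Section VI treats extensions and limitations, and Section VII concludes.

## II. Network Model and Notation

We use the model of [1]. Let $V\subset[0,1]^2$ consist of $n\ge2$ distinct nodes. Write $r_{u,v}$ for the distance between $u$ and $v$, and $r_{u,S}=\min_{v\in S}r_{u,v}$. Node $v$ receives
$$y_v[t]=\sum_{u\ne v}h_{u,v}[t]x_u[t]+z_v[t],\qquad h_{u,v}[t]=r_{u,v}^{-\alpha/2}e^{\mathrm i\theta_{u,v}[t]},$$
where $\alpha\ge2$ and the noise is i.i.d. $\mathcal{CN}(0,1)$. At each time, the phases are i.i.d. uniform over the ordered pairs $(u,v)$. The matrix of phases is a stationary ergodic process, known causally at all nodes. Each node has average power at most one.

A unicast traffic matrix assigns a rate $\lambda_{u,w}$ to each source $u$ and destination $w$. A multicast traffic matrix assigns a rate $\lambda_{u,W}$ to each source $u$ and destination set $W\subset V$. All messages are independent. The capacity regions $\Lambda^{\mathsf{UC}}$ and $\Lambda^{\mathsf{MC}}$ are the closures of the sets of achievable matrices.

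The *load* of a unicast traffic matrix is its largest row or column sum, with the diagonal ignored. Thus $\Lambda_0$ consists of the matrices of load at most one. A family of sets is *laminar* if any two members are nested or disjoint.

Logarithms are to base two. For $x\in\mathbb C^T$ we put $\|x\|_T=(T^{-1}\sum_\tau|x[\tau]|^2)^{1/2}$. The phrase "with high probability" refers to the limit of large block length $T$, with the network fixed.

## III. Main Results

For a nonempty proper subset $S\subset V$, define
$$c(S)=\sum_{u\in S}\log\big(1+n^2r_{u,S^c}^{-\alpha}\big). \tag{2}$$
Call $S$ a *square set* if it is the intersection of $V$ with a half-open axis-parallel square.

### A. Unicast Traffic

For a family $\mathcal F$ of square sets, let $\hat\Lambda^{\mathsf{UC}}_{\mathcal F}$ be the set of unicast traffic matrices such that
$$\sum_{u\in S}\sum_{w\notin S}\lambda_{u,w}\le c(S),\qquad \sum_{u\notin S}\sum_{w\in S}\lambda_{u,w}\le c(S)\qquad\text{for all }S\in\mathcal F.$$
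We drop the subscript when $\mathcal F$ consists of all square sets.

**Theorem 1.** *There is an absolute constant $K_0$ with the following property. For every $\alpha\ge2$, every $n\ge2$, and every node placement, there is a laminar family $\mathcal F$ of at most $2n-2$ square sets such that*
$$K^{-1}\hat\Lambda^{\mathsf{UC}}\subset K^{-1}\hat\Lambda^{\mathsf{UC}}_{\mathcal F}\subset\Lambda^{\mathsf{UC}}\subset\hat\Lambda^{\mathsf{UC}},$$
*where $K=K_0$ if $n\ge2^\alpha$, and $K=K_0\alpha2^{\alpha/2}$ otherwise.*

The outer bound is a relaxation of the cut-set bound. Hence the cut-set bound is tight within the factor $K$, and at most $4n-4$ of its inequalities matter. The family $\mathcal F$ comes from a shifted quadtree, and a random shift works with probability at least $1/2$.

### B. Multicast Traffic

Define $\hat\Lambda^{\mathsf{MC}}_{\mathcal F}$ by the constraints
$$\sum_{u\in S}\ \sum_{W\not\subset S}\lambda_{u,W}\le c(S),\qquad \sum_{u\notin S}\ \sum_{W\cap S\ne\emptyset}\lambda_{u,W}\le c(S)\qquad\text{for all }S\in\mathcal F, \tag{3}$$
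and again drop the subscript for the family of all square sets.

**Theorem 2.** *With the same $\mathcal F$ and $K$ as in Theorem 1,*
$$K^{-1}\hat\Lambda^{\mathsf{MC}}\subset K^{-1}\hat\Lambda^{\mathsf{MC}}_{\mathcal F}\subset\Lambda^{\mathsf{MC}}\subset\hat\Lambda^{\mathsf{MC}}.$$

### C. Examples

**Example 1** (*Separated nodes*). Fix $\alpha$ and suppose that $r_{\min}\ge n^{-\kappa}$ for a constant $\kappa$. Every summand in (2) is then $\Theta(\log n)$, so $\Lambda^{\mathsf{UC}}$ lies between two multiples of $\Lambda_0$, both of order $\log n$. In this case Lemma 5 below gives the explicit inner bound $(\frac16-o(1))\log(n)\Lambda_0$. Its ratio to the outer bound in (1) is at most $12+3\alpha+6\alpha\kappa+o(1)$.

**Example 2** (*Single-node cuts do not suffice*). Arrange $n\ge4$ nodes in couples. Partners are at distance $s$, and different couples are at distance at least $1/n$.

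If every node sends to its partner, the per-node rate $\frac\alpha2\log(1/s)$ is achievable by Theorem 3 below. If instead the nodes send according to a permutation that takes each node out of its couple, the cut around a couple limits the rate to $\log(1+n^{2+\alpha})$. The two traffic matrices have the same row and column sums, yet the ratio of their rates is unbounded as $s\to0$.

**Example 3** (*Many scales at once*). Let $n=2^m$ and $s_j=n^{-4^j}$. Place the nodes on a line at the points $\sum_{j=1}^m b_js_j$, where $b\in\{0,1\}^m$. For every $j$, each node sends at rate $\rho\,\alpha\log(1/s_j)$ to the node that differs from it only in digit $j$.

These rates grow by a factor of four with $j$. The traffic of a node across any cut is therefore at most $4/3$ times its largest term, and the matrix lies in $\hat\Lambda^{\mathsf{UC}}$ for $\rho=3/4$. By Theorem 1, each node can operate $\log n$ links simultaneously, each at a constant fraction of its interference-free capacity.

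Compare a routing scheme in which each node transmits on one link at a time, at that link's unit-power capacity. A bit of class $j$ must cross a link of length at least $s_j/2$. Each class thus takes a fraction $\Omega(\rho)$ of the total transmission time, and $\rho=O(1/\log n)$.

## IV. Communication Schemes

The scheme has a physical layer and a network layer. The physical layer offers a long-range service between all nodes and a short-range service on many scales at once. The network layer routes over a tree whose edges are implemented by these services. The lemmas in this section are proved in Section V.

### A. Channel Emulation

We first recall ergodic interference alignment.

**Theorem 3** ([7]; see [1, Theorem 3]). *If the pairs $(u_i,w_i)$ have distinct sources and distinct destinations, then the rates $\frac12\log(1+2r_{u_i,w_i}^{-\alpha})$ are simultaneously achievable.*

By the Birkhoff–von Neumann theorem [16], a traffic matrix of load at most one is a convex combination of partial permutation matrices. Those with positive weight vanish wherever the traffic matrix does. Since $r_{u,w}\le\sqrt2$, it follows as in [1] that
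$$\text{every unicast traffic matrix of load at most }2^{-\alpha/2}\text{ is achievable.} \tag{4}$$

Theorem 3 pairs time slots so that each link is either kept or removed. The identity
$$\tfrac12\big(e^{\mathrm i(\phi+\psi)}+e^{\mathrm i(\phi-\psi)}\big)=e^{\mathrm i\phi}\cos\psi \tag{5}$$
allows each link to be attenuated by any chosen amount instead.

Let $M$ be a random $n\times n$ matrix whose off-diagonal entries have i.i.d. uniform phases, independent of their magnitudes. Zero entries are given auxiliary phases. Let $M[1],\dots,M[T]$ be a list of i.i.d. copies of $M$, known to all nodes and independent of the fading and the noise. Call $\tau$ *usable* if $|M_{u,v}[\tau]|\le r_{u,v}^{-\alpha/2}$ for all $u\ne v$.

**Lemma 4.** *Fix $\delta>0$. Suppose that each node $u$ holds an input $x_u\in\mathbb C^T$ with $\|x_u\|_T\le1$, which may depend on the list and on the past. In $2\lceil(1+\delta)T\rceil$ time slots, with high probability, each node $v$ can obtain*
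$$\sum_{u}M_{u,v}[\tau]x_u[\tau]+\tilde z_v[\tau]+e_v[\tau]$$
*for all usable $\tau$. Here $\|e_v\|_T\le\delta$, and the $\tilde z_v[\tau]$ are i.i.d. $\mathcal{CN}(0,1/2)$, independent of the list and the inputs.*

### B. Long-Range Communication

For the long-range service, the sources emulate a Gaussian matrix $G$ toward all $n$ nodes, which act as relays. The relays then forward their observations through a multiple of the pseudo-inverse of $G$. That matrix cannot be emulated directly. However, (5) applied to singular values writes it as the average of two Gaussian matrices, each of which can be emulated. The result is an interference-free channel with an array gain of almost $n$, at a cost of six slots per symbol.

**Lemma 5.** *For every $\varepsilon\in(0,1)$ there is an $n_0(\varepsilon)$ such that the following holds. If $n\ge n_0(\varepsilon)$ and $r_{u,v}^{-\alpha}\ge\gamma$ for all $u\ne v$, then every unicast traffic matrix of load at most*
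$$\frac{1-\varepsilon}{6}\log\big(\gamma n^{1-\varepsilon}\big)$$
*is achievable.*

### C. Short-Range Communication

A placement can have arbitrarily many relevant scales, and by Example 3 we cannot afford to time share among them. Instead, we emulate a network in which each node has at most one incoming link per scale. Each transmitter superposes one codeword per scale. The powers are chosen so that all codewords received above the noise floor arrive at well-separated levels and can be decoded in turn.

**Lemma 6.** *Let $L_1\ge64$ and $L_j=4^{j-1}L_1$. For $1\le j\le J$, let $\lambda^{(j)}$ be a unicast traffic matrix of load at most $L_j/16$, supported on pairs with $r_{u,v}^{-\alpha}\ge2^{L_j}$. Then $\sum_{j=1}^J\lambda^{(j)}$ is achievable.*

The constants in this lemma do not depend on $J$.

### D. Routing over a Tree

Set
$$k=\Big\lceil\frac{8\log n+128}{\alpha}\Big\rceil+4,\qquad k_j=4^{j-1}k,\qquad L_j=\frac{\alpha k_j}{2}. \tag{6}$$
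Then $k\ge5$, $L_1\ge64$, and $8\log n+128+4\alpha\le\alpha k\le8\log n+128+5\alpha$.

Level $j$ of the tree consists of squares of side $2^{-k_j}$. The data at a tree vertex are spread evenly over a nearby group of nodes. We choose the position of the quadtree so that, in every neighborhood and on every scale, the nodes are on average not too close to the boundaries of the squares. This keeps the values $c(S)$ comparable to what the physical layer can carry.

**Lemma 7.** *For every placement there are an integer $J$ and a laminar family $\mathcal F$ of at most $2n-2$ square sets with the following property. Every $\lambda\in\hat\Lambda^{\mathsf{MC}}_{\mathcal F}$ can be routed, by splitting, copying, and forwarding along paths of at most $2J$ hops, so that the total traffic on the hops is $\sum_{j=0}^{J-1}\lambda^{(j)}$, where*

1. *$\lambda^{(0)}$ has load at most $144\alpha k$;*
2. *for $j\ge1$, $\lambda^{(j)}$ has load at most $1152L_j$ and is supported on pairs with $r_{u,v}^{-\alpha}\ge n^42^{L_j}$.*

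The spare factor $n^4$ is used only in Section VI.

## V. Proofs

We use randomness shared by all nodes. It can be removed at the end by fixing a realization with small error probability. Since the perturbation $e_v$ in Lemma 4 depends on the inputs, we work with codes that correct every small perturbation. They come from the Gilbert–Varshamov argument.

**Lemma 8.** *For all $R>0$ and $T\geq1$, there is a code in $\mathbb C^T$ with at least $2^{RT}$ words, whose symbols have modulus at most one, that corrects every additive error $e$ with $\|e\|_T\le2^{-R/2-2}$.*

*Proof.* Put $\eta=2^{-R/2-2}$. Take a maximal subset of the unit polydisc with pairwise $\|\cdot\|_T$-distances greater than $2\eta$. The balls of radius $2\eta$ around its points cover the polydisc. Comparing volumes, the number of points is at least $T!/(4\eta^2T)^T\ge(4e\eta^2)^{-T}\ge2^{RT}$. ∎

### A. Proof of Lemma 4

Write $M_{u,v}=|M_{u,v}|e^{\mathrm i\phi_{u,v}}$ and define
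$$\psi_{u,v}=\arccos\min\{1,|M_{u,v}|r_{u,v}^{\alpha/2}\},\qquad\theta^\pm_{u,v}=\phi_{u,v}\pm\psi_{u,v}.$$
Conditioning on the magnitudes shows that each of $\theta^+$ and $\theta^-$ is uniform on the torus of phase matrices. At a usable index, (5) shows that the two channel matrices with these phases average to $M$ off the diagonal.

Partition the torus into finitely many congruent boxes of side at most
$$\delta'=\delta\Big/\max_v\sum_{u\ne v}r_{u,v}^{-\alpha/2}.$$
In each of the first $\lceil(1+\delta)T\rceil$ slots, the nodes look for the first unserved index $\tau$ for which $\theta^+[\tau]$ lies in the same box as the current phases. If there is one, every node $u$ sends $x_u[\tau]$. Otherwise all nodes are silent. This rule is causal and respects the power constraint.

A box of probability $p$ contains $pT+o(T)$ of the indices, by the law of large numbers. It occurs in $(1+\delta)pT+o(T)$ of the slots, by the ergodic theorem. Hence all indices are served with high probability.

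Repeat the procedure with $\theta^-$. Node $v$ averages its two observations for each $\tau$ and adds $M_{v,v}[\tau]x_v[\tau]$, which it knows. The choice of slots does not depend on the noise, so the averaged noise has the stated law. The mismatch in the phases contributes
$$|e_v[\tau]|\le\delta'\sum_{u\ne v}r_{u,v}^{-\alpha/2}|x_u[\tau]|,$$
and therefore $\|e_v\|_T\le\delta$. ∎

### B. Proof of Lemma 5

We may assume that $\gamma n^{1-\varepsilon}>1$ and, by the Birkhoff–von Neumann theorem, that the traffic is a permutation. We serve $m=\lfloor(1-\varepsilon/2)n\rfloor$ of its pairs at a time and rotate this choice among all $n$ pairs.

*The matrices.* Let $G$ be an $n\times m$ matrix with i.i.d. $\mathcal{CN}(0,1)$ entries. Put $\sigma=\varepsilon\sqrt n/4$, and define by functional calculus
$$D=\min\{I,\sigma^2(G^*G)^{-1}\},\qquad\Omega^\pm=D\pm\mathrm i\sqrt{I-D^2},\qquad G^\pm=G\Omega^\pm.$$

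Each $G^\pm$ has the same law as $G$. To see this, write $G=U\Sigma$ with $\Sigma=(G^*G)^{1/2}$. The isometry $U$ is uniformly distributed and independent of $\Sigma$. The matrix $\Omega^\pm$ is unitary, is a function of $\Sigma$, and commutes with $\Sigma$. Hence $G^\pm=(U\Omega^\pm)\Sigma$, and $U\Omega^\pm$ is again uniform given $\Sigma$.

Call $G$ *good* if its least singular value is at least $\sigma$ and all entries of $G,G^+,G^-$ have modulus at most $\sqrt{3\ln n}$. The second condition fails with probability at most $3/n$. By the Bai–Yin theorem [17, Theorem 5.11], the least singular value divided by $\sqrt n$ converges to $1-\sqrt{1-\varepsilon/2}$, which exceeds $\varepsilon/4$. So $G$ is good with probability at least $1-\varepsilon/4$ once $n\ge n_0(\varepsilon)$.

For good $G$, the pseudo-inverse $G^\dagger=(G^*G)^{-1}G^*$ satisfies
$$\tfrac12(G^++G^-)^*=\sigma^2G^\dagger,\qquad\|G^\dagger\|\le1/\sigma. \tag{7}$$

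Put $b=\sqrt{\gamma/(3\ln n)}$. For good $G$, the entries of $bG$ and $bG^\pm$ have modulus at most $\sqrt\gamma$, so the corresponding indices are usable. Increasing $n_0$ if necessary, we also have $b^2n\ge1$.

*First hop.* Draw i.i.d. copies $G[1],\dots,G[T]$. With high probability at least $T'=\lceil(1-\varepsilon/3)T\rceil$ of them are good. The $i$th source places a codeword $s_i$ of length $T'$ from Lemma 8 on the first $T'$ good indices. All sequences below are set to zero at the other indices.

Apply Lemma 4 with $\delta\le1/(4\sqrt n)$ and with gain $bG_{v,i}$ from the $i$th source to node $v$. The nodes obtain
$$y=bGs+z_1+e_1.$$

Condition on the messages and on the set of good indices. The variables $|(G[\tau]s[\tau])_v|^2$ are then independent and bounded, with means at most $m/\mathbb P(G\text{ is good})\le4n/3$. Hence, with high probability,
$$\|y_v\|_T\le b\sqrt{2n}+1\le\nu,\qquad\text{where }\nu=3b\sqrt n.$$
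A node for which this bound fails stays silent, and we count an error.

*Second hop.* Apply Lemma 4 twice more, with inputs $y_v/\nu$. The gain from node $v$ to the $i$th destination is $b\overline{G^+_{v,i}}$ the first time and $b\overline{G^-_{v,i}}$ the second time. Each destination averages its two outputs and multiplies by $\nu/(b^2\sigma^2)$. By (7), the result is
$$\hat s=s+\frac1bG^\dagger(z_1+e_1)+\frac{\nu}{b^2\sigma^2}(z_2+e_2),$$
where each coordinate of $z_2+e_2$ has $\|\cdot\|_T$-norm at most one with high probability.

Given the list, the variables $(G^\dagger z_1)_i[\tau]$ are independent Gaussians of variance at most $1/(2\sigma^2)$. Moreover, $\|(G^\dagger e_1)_i\|_T\le\delta\sqrt n/\sigma\le1/(4\sigma)$. Thus, with high probability,
$$\|\hat s_i-s_i\|_T\le\frac1{b\sigma}+\frac{3\sqrt n}{b\sigma^2}\le\frac{64}{\varepsilon^2b\sqrt n}.$$

Normalizing by $T'$ instead of $T$ increases this by a factor of at most $\sqrt{3/2}$. Lemma 8 therefore allows the code rate $R=\log(c\,\varepsilon^4\gamma n/\ln n)$, for an absolute constant $c>0$. This is at least $\log(\gamma n^{1-\varepsilon})$ for $n\ge n_0(\varepsilon)$.

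The three emulations take $6\lceil(1+\delta)T\rceil$ slots. As $T\to\infty$, each pair obtains the rate
$$\frac mn\cdot\frac{1-\varepsilon/3}{6(1+\delta)}\,R,$$
which is at least $\frac{1-\varepsilon}6R$ for large $n$ and small $\delta$. ∎

### C. Proof of Lemma 6

Decompose each $\lambda^{(j)}$ by the Birkhoff–von Neumann theorem, and time share according to the product of the $J$ weight distributions. It then suffices to treat $\lambda^{(j)}=(L_j/16)\Pi_j$, where each $\Pi_j$ is a partial permutation matrix supported on pairs with $r_{u,v}^{-\alpha}\ge2^{L_j}$.

If a pair $(u,v)$ occurs in some $\Pi_j$, its *level* is the largest such $j$. Give a pair of level $j$ the magnitude $|M_{u,v}|=2^{L_j/2}$, and give all other pairs magnitude zero. Every index is then usable, and each receiver has at most one incoming link of each level. We apply Lemma 4 with $\delta=1/10$.

Node $u$ encodes the message for its partner under $\Pi_i$ into a word $x_{u,i}$ from Lemma 8, of rate $R_i=L_i/4-6$. If it has no such partner, it uses a fixed word. Its input is
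$$x_u=\sum_{i=1}^J2^{-L_i/4}x_{u,i},$$
whose symbols have modulus at most one.

Fix a receiver $v$. Over its link of level $j$, the $i$th word of the transmitter arrives with known phases and with amplitude
$$a_{j,i}=2^{L_j/2-L_i/4}.$$
The amplitudes with $i>j$ sum to at most $2\sum_j2^{-L_j/2}\le1$. With high probability, these words together with $\tilde z_v+e_v$ have $\|\cdot\|_T$-norm at most $2$.

List the amplitudes with $i\le j$ by decreasing $j$ and, for equal $j$, by increasing $i$. Append the number $2$ to the list. The entry after $a_{j,i}$ is at most $2^{-L_i/8}a_{j,i}$, because
$$\frac{a_{j,i+1}}{a_{j,i}}=2^{-3L_i/4},\qquad\frac{a_{j-1,1}}{a_{j,j}}\le2^{-L_j/8},\qquad\frac2{a_{1,1}}\le2^{-L_1/8}.$$
All these ratios are at most $1/2$. The entries after $a_{j,i}$ therefore sum to at most
$$2^{1-L_i/8}a_{j,i}=2^{-R_i/2-2}a_{j,i}.$$

The receiver now goes through the list, skipping levels at which it has no link. At the entry $(j,i)$, it subtracts the words already decoded, undoes the phases, and divides by $a_{j,i}$. The remaining error has norm at most $2^{-R_i/2-2}$, so Lemma 8 recovers the word.

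If $(u,v)$ occurs in $\Pi_i$, its level is at least $i$, and hence $v$ decodes $x_{u,i}$. Finally, $L_i\ge64$ gives $R_i\ge5L_i/32$. The rate per slot is $R_i/2.2>L_i/16$. ∎

### D. Proof of Lemma 7

*Cells and clusters.* Let $\ell_j=2^{-k_j}$, so that $\ell_{j+1}=\ell_j^4$. Choose $J\ge1$ such that $\sqrt2\,\ell_J$ is less than the smallest distance between nodes.

For $1\le j\le J$, tile the plane by half-open squares of side $\ell_j$ with corners in $\ell_j\mathbb Z^2$. Their nonempty intersections with $V$ are the *cells* of level $j$. There are at most $(\ell_j^{-1}+1)^2\le2\ell_j^{-2}$ of them.

Now translate all these tilings by one vector $\xi\in[0,1)^2$. The nonempty intersections of the translated squares with $V$ are the *clusters* of level $j$. At level $0$, the set $V$ is the only cell and the only cluster.

The cells are nested, as are the clusters, and at level $J$ both are singletons. The clusters, labeled by their levels, form a tree with root $V$. Let $\mathcal F$ be the family of distinct clusters other than $V$. It is laminar, so it has at most $2n-2$ members.

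*Choice of the shift.* Let $d_j(u)$ be the distance from $u$ to the lines of the translated tiling of level $j$. For uniform $\xi$ we have $\mathbb P(d_j(u)\le x\ell_j)\le4x$. Hence
$$\mathbb E\sqrt{\ell_j/d_j(u)}\le\int_0^\infty\min\{1,4x^{-2}\}\,dx=4.$$
Consider
$$Z=\sum_{j=1}^J\ell_j^3\sum_{F}\frac1{|F|}\sum_{u\in F}\sqrt{\ell_j/d_j(u)},$$
where $F$ runs over the cells of level $j$. The cells do not depend on $\xi$, so
$$\mathbb EZ\le8\sum_j\ell_j\le16\cdot2^{-k}\le\tfrac12.$$
Thus $Z\le1$ with probability at least $1/2$, and we fix such a $\xi$.

Over every cell of level $j$, the average of $\sqrt{\ell_j/d_j(u)}$ is now at most $\ell_j^{-3}$. By Jensen's inequality, the average of $\log(1/d_j(u))$ is at most $7k_j$. Put $f_j(u)=\log(1+n^2d_j(u)^{-\alpha})$. For every cell $F$ of level $j\geq1$,
$$\frac1{|F|}\sum_{u\in F}f_j(u)\le1+2\log n+7\alpha k_j\le8\alpha k_j. \tag{8}$$
The same bound on the average of $f_j$ holds over cells of level $j-1$, since these are disjoint unions of cells of level $j$.

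If $C\ne V$ is a cluster of level $j$ and $u\in C$, then $r_{u,C^c}\ge d_j(u)$. Therefore
$$c(C)\le\sum_{u\in C}f_j(u). \tag{9}$$

*Routing.* Send the message $(u,W)$ from the leaf $u$ along the smallest subtree that contains the leaves $\{u\}\cup W$. The edge between a cluster $C$ and its parent is used upward only if $u\in C$ and $W\not\subset C$. It is used downward only if $u\notin C$ and $W\cap C\ne\emptyset$. If $C=V$, it is not used at all. By (3) and (9), the edge above a cluster $C$ of level $j$ carries at most $\sum_{u\in C}f_j(u)$ in each direction.

For each cluster $B$, let $F(B)$ be a cell with the most nodes among the cells of the same level that meet $B$. Split every message into equal parts, one for each way of choosing a representative in $F(B)$ for every $B$. For each part, a tree edge is implemented by a hop between the representatives of its endpoints. No transmission is needed if they coincide.

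Each leaf is its own representative, so all messages are delivered. Each node of $F(B)$ handles the fraction $1/|F(B)|$ of the traffic on every edge at $B$. Let $\lambda^{(j)}$ be the traffic on the hops that implement edges between levels $j$ and $j+1$.

*Loads.* Fix a node $v$. The total rate that $v$ sends under $\lambda^{(j)}$, and also the total rate that it receives, is at most
$$\sum_{i\in\{j,j+1\}}\ \sum_{\substack{B\text{ of level }i\\ v\in F(B)}}\frac1{|F(B)|}\sum_{u\in B}f_{j+1}(u). \tag{10}$$
The term $i=j+1$ accounts for the edge above $B$. The term $i=j$ accounts for the edges to the children of $B$, which partition $B$.

Fix $i$. Each node $u$ appears at most once in the corresponding term of (10). Suppose that it appears through the cluster $B$, and let $F'$ be its cell of level $i$. Then $|F'|\le|F(B)|$, by the choice of $F(B)$. Moreover, $F(B)$ is the cell of $v$, and $B$ meets both $F'$ and $F(B)$. So $F'$ is one of the at most nine cells equal or adjacent to the cell of $v$.

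By (8), the term for this $i$ is at most
$$\sum_{F'}\frac1{|F'|}\sum_{u\in F'}f_{j+1}(u)\le72\alpha k_{j+1}.$$
Hence $\lambda^{(j)}$ has load at most $144\alpha k_{j+1}$. This equals $144\alpha k$ for $j=0$ and $1152L_j$ for $j\ge1$.

*Hop lengths.* For $j\ge1$, the endpoints of a hop in $\lambda^{(j)}$ differ by at most $2\ell_j+\ell_{j+1}$ in each coordinate. Their distance is thus at most $4\ell_j$, and (6) gives
$$r_{u,v}^{-\alpha}\ge2^{\alpha(k_j-2)}=2^{L_j}\,2^{\alpha(k_j-4)/2}\ge n^42^{L_j}.\qquad∎$$

### E. Proof of Theorems 1 and 2

Unicast is the special case of multicast with singleton destination sets, so it suffices to prove Theorem 2. Its first inclusion is immediate from the definitions.

*Outer bound.* Fix a nonempty proper subset $S$, and consider either direction across the cut. Let $H$ be the channel matrix in that direction. Let $Q$ be the second-moment matrix of the transmitting side, conditioned on the fading, and put $q=\operatorname{tr}Q$. By the cut-set bound [18], the total rate of the messages that must cross is at most the average, over time and fading, of $\log\det(I+HQH^*)$. The average of $q$ is at most $n$.

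Since $Q\preceq qI$,
$$\det(I+HQH^*)\le\det(I+qHH^*)=\det(I+qH^*H).$$
One of the last two matrices is indexed by $S$. Applying Hadamard's inequality to it gives
$$\log\det(I+HQH^*)\le\sum_{u\in S}\log\big(1+qn\,r_{u,S^c}^{-\alpha}\big). \tag{11}$$
By Jensen's inequality, the average is at most $c(S)$. This proves both constraints in (3).

*Inner bound.* Take $\mathcal F$ from Lemma 7, and let $\lambda\in\hat\Lambda^{\mathsf{MC}}_{\mathcal F}$. Let $R_0>0$ be such that every unicast traffic matrix of load at most $R_0$ is achievable, and put
$$K_1=144\alpha k/R_0,\qquad K_2=16\cdot1152.$$
Then $\lambda^{(0)}/K_1$ is achievable, and so is $\sum_{j\ge1}\lambda^{(j)}/K_2$ by Lemma 6. Time sharing in the ratio $K_1:K_2$ achieves $\sum_j\lambda^{(j)}/(K_1+K_2)$ as unicast traffic.

Split the messages into $N$ batches, and let each batch advance one hop per round. All batches arrive within $N+2J$ rounds, so the pipelining loss vanishes as $N\to\infty$. Packets in the same round may be copies of one another. Masking them with shared random bits makes them independent, as the unicast codes require. We conclude that
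$$\frac{\lambda}{K_1+K_2}\in\Lambda^{\mathsf{MC}}. \tag{12}$$

It remains to bound $K_1$.

- If $n\ge\max\{2^\alpha,n_0(1/4)\}$, apply Lemma 5 with $\gamma=2^{-\alpha/2}\ge n^{-1/2}$ to get $R_0=\frac1{32}\log n$. Since $\alpha k=O(\log n)$, $K_1$ is bounded by an absolute constant.
- If $2^\alpha\le n<n_0(1/4)$, then $\alpha$ and $n$ are bounded by absolute constants, and (4) suffices.
- If $n<2^\alpha$, then $\alpha k=O(\alpha)$, and (4) gives $K_1=O(\alpha2^{\alpha/2})$. ∎

## VI. Discussion

### A. Dependence on Network Area

Suppose that the nodes lie in a square of area $a\ge1$, and define the approximating regions by the same formulas. The bounds in [1] capture the scaling only for $a=n^{o(1)}$. Ours remain tight whenever the long-range signal-to-noise ratio $n(2a)^{-\alpha/2}$, in the sense of [19], is at least a power of $n$.

**Theorem 9.** *There is an absolute constant $K_3$ such that the following holds. Let $\varepsilon\in(0,1)$, and let $n$ be sufficiently large in terms of $\varepsilon$. If $(2a)^{\alpha/2}\le n^{1-\varepsilon}$, then the conclusions of Theorems 1 and 2 hold with $K=K_3/\varepsilon$.*

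*Conversely, let $\varepsilon\in[0,1)$, let $n$ be even, and suppose that $(2a)^{\alpha/2}=n^{1-\varepsilon}$. Then there is a placement for which $K^{-1}\hat\Lambda^{\mathsf{UC}}\subset\Lambda^{\mathsf{UC}}$ requires*
$$K\ge\frac{\log n}{\varepsilon\log n+O(1)}.$$

*Proof.* The outer bound did not use the area. For the inner bound, shrink the placement to the unit square. This can only increase $c(S)$, so Lemma 7 applies to the given traffic. The true power gains are smaller than those of the shrunken placement by the factor $a^{\alpha/2}\le n$, which the spare factor $n^4$ absorbs.

The hypothesis gives $\alpha\le2\log n$, so $\alpha k=O(\log n)$. Lemma 5, with parameter $\varepsilon/2$ and $\gamma=n^{\varepsilon-1}$, gives $R_0=\frac\varepsilon{24}\log n$. Now apply (12).

For the converse, put $n/2$ nodes near each of two opposite corners, so that all power gains between the groups are at most $2n^{\varepsilon-1}$. Let each node of the first group send to a different node of the second. Every summand in (2) is at least $\log n$, so the per-pair rate $\log n$ lies in $\hat\Lambda^{\mathsf{UC}}$.

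An $N\times N$ matrix with independent centered entries of modulus at most $\beta$ has expected squared operator norm $O(\beta^2N)$ [20, Theorem 4.4.5]. The channel matrix between the groups thus satisfies $\mathbb E\|H\|^2=O(n^\varepsilon)$. Moreover,
$$\frac2n\log\det(I+HQH^*)\le\log\Big(1+\frac{2q}n\|H\|^2\Big)\le\log(1+\|H\|^2)+\log\Big(1+\frac{2q}n\Big).$$
The average of $q$ is at most $n/2$. By the cut-set bound and Jensen's inequality, the per-pair rate is at most $\varepsilon\log n+O(1)$. ∎

Taking $a=1$, the condition $n\ge2^\alpha$ for an $\alpha$-independent constant can be relaxed to $n\ge2^{\beta\alpha}$ for any fixed $\beta>1/2$, but not to $n\ge2^{\alpha/2}$.

### B. Constants and Implementation

For fixed $\alpha$ and $n\to\infty$, Lemma 5 gives $R_0=(\frac16-o(1))\log n$, and (12) holds with $K_1+K_2<3\cdot10^4$. We have not tried to optimize this value. For well-separated nodes, Example 1 gives a much smaller constant.

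The best possible factor remains open. At high signal-to-noise ratio, a fully connected full-duplex network with all-to-all traffic attains only about half of the degrees of freedom allowed by the cut-set bound [21]. This suggests that the factor cannot be brought below two.

Like the scheme of [1], ours needs global channel knowledge and waits for prescribed channel matrices, so its delay is very large. The theorems describe what is information-theoretically possible and do not provide a practical protocol.

### C. Rayleigh Fading

Now let $h_{u,v}[t]=r_{u,v}^{-\alpha/2}\zeta_{u,v}[t]$, where $\zeta[t]$ is a stationary ergodic sequence of matrices with i.i.d. $\mathcal{CN}(0,1)$ entries, known causally at all nodes. In this model, Theorem 4 of [1] leaves a gap of order $\log n/\log\log n$ for well-separated nodes.

**Theorem 10.** *There are absolute constants $K_4$ and $n_1$ such that, under Rayleigh fading, for every $\alpha\geq2$, every $n\ge\max\{n_1,2^\alpha\}$, and every placement in the unit square,*
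$$K_4^{-1}\hat\Lambda^{\mathsf{MC}}\subset\Lambda^{\mathsf{MC}}\subset2\hat\Lambda^{\mathsf{MC}}.$$
*The same holds for unicast traffic.*

*Proof.* In (11), the summand for $u$ becomes $\log(1+qg_u)$, where $g_u$ is the total power gain between $u$ and $S^c$ in the given direction. We have $\mathbb Eg_u\le nr_{u,S^c}^{-\alpha}$. The average of the summand is therefore at most
$$\log(1+n)+\log(1+nr_{u,S^c}^{-\alpha})\le2\log(1+n^2r_{u,S^c}^{-\alpha}),$$
where we used $nr_{u,S^c}^{-\alpha}\ge1$. This proves the outer bound.

For the inner bound we first adapt Lemma 4. Attach to $M$ a matrix $\mu$ of i.i.d. Rayleigh magnitudes, such that the phases $\phi$ are independent of $(|M|,\mu)$. Use the target states $\mu_{u,v}e^{\mathrm i(\phi_{u,v}\pm\psi_{u,v})}$, where
$$\cos\psi_{u,v}=\min\{1,|M_{u,v}|r_{u,v}^{\alpha/2}/\mu_{u,v}\}.$$
Each of the two target matrices has the law of $\zeta$. Call an index usable if $|M_{u,v}|\le\mu_{u,v}r_{u,v}^{-\alpha/2}$ and $\mu_{u,v}^2\le3\ln n$ for all $u\ne v$. The targets of usable indices lie in a compact set, which we cover by finitely many small boxes. The matching argument then applies as before.

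In Lemma 5, take $\mu_{u,v}=|M_{u,v}|/b$ on the Gaussian entries and fresh independent values elsewhere. Add to the definition of goodness that the fresh values satisfy $\mu_{u,v}^2\le3\ln n$. This costs probability at most $3/n$, and good indices are again usable because $b^2\le\gamma$. The rest of that proof is unchanged.

In Lemma 6, take $\mu$ independent of $M$. With probability at least $1-2/n$, all $\mu_{u,v}^2$ lie in $[n^{-3},3\ln n]$. The index is then usable, by the spare factor $n^4$ in Lemma 7. For large $n$, we may thus place codewords of length $\lfloor0.9T\rfloor$ on usable indices. The resulting rate $0.9R_i/2.2$ still exceeds $L_i/16$.

Lemma 7 does not involve the fading, so the argument of Section V-E completes the proof. ∎

## VII. Conclusions

For every placement of nodes in a dense wireless network, the unicast and multicast capacity regions lie within a constant factor of an explicit cut-set region, and a linear number of nested cuts determines them to this accuracy. Finding the best constant remains open, as does a constant-factor characterization for power-limited networks beyond the range of Theorem 9.
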